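\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\title[Delta invariants via the affine cone]{Delta invariants of weighted hypersurfaces via the affine cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

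\begin{document}

\begin{abstract}
We give a short proof of the Sano--Tasin lower bound for the delta invariant of a quasi-smooth weighted hypersurface, including K-stability in the borderline case. The bound improves by a factor equal to the smallest remaining weight. The argument compares an Okounkov body of the affine cone with a simplex that it contains.
\end{abstract}

\maketitle

\section{Introduction}

The K-stability of a klt Fano variety $X$ is decided by the delta invariant of \cite{FO18, BJ20}: it holds exactly when $\delta(-K_X)>1$ (\cite{Fuj19, Li17, LXZ22}). The main tool for estimating this invariant is the method of Abban and Zhuang \cite{AZ22}. Sano and Tasin \cite[Theorem 1.1]{ST24} used it to bound $\delta(\cO_X(1))$ for weighted hypersurfaces of any dimension having a weight greater than $1$ that divides the degree. Their bound gives the K-stability of all members of 82 of the 95 families of terminal Fano threefold hypersurfaces of index $1$. For later work on weighted hypersurfaces and complete intersections, see \cite{CO24, CFST26, Mor26}.

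The purpose of this paper is to give a simpler proof of their theorem. We obtain it in the following form.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:intro}
Suppose that the weighted hypersurface $X=X_d\subset\bP(a_0,\ldots,a_{n+1})$ is well-formed, quasi-smooth and not a linear cone. Let $a_r$ be a weight dividing $d$ and put $a:=\min_{i\ne r}a_i$. Then
\[
\delta(\cO_X(1))\ge\frac{(n+1)\,a\,a_r}{d}.
\]
If $X$ is Fano and its index $\iota_X:=\sum_i a_i-d$ is at most $(n+1)aa_r/d$, then $\delta(-K_X)\ge1$, and $X$ is K-stable provided that $n\ge3$.
\end{theorem}

The theorem of Sano and Tasin is this statement with $a$ replaced by $1$ and with the additional hypothesis $a_r>1$. The same proof gives a bound when no weight divides $d$, see Remark \ref{r:nodiv}.

\subsection{Ingredients and structure of the paper}

The proof in \cite{ST24}, which is the only earlier one that we know, works at a point of $X$. It passes to one or two cyclic covers to create coordinates of weight $1$, and uses Bertini arguments to build a flag of normal subvarieties ending in a smooth curve. It then applies the Abban--Zhuang method, extended to Weil divisors. The borderline case requires following minimizing valuations through the flag and the covers, and relies on \cite{LXZ22}.

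We replace these steps by two observations. First, on the affine cone over $X$ we may use all functions of degree \emph{at most} $m$. The cone is smooth at every point $q\ne0$, and local coordinates at $q$ can be chosen among the translates $z_i-z_i(q)$. Hence no cover is needed, and singular points of $X$ need no special treatment. Second, these translates span a simplex inside the Okounkov body at $q$, and the volume of the body is at most $d/a_r$ times that of the simplex. Convexity alone then bounds the barycenter. Hence we never need a subvariety of $X$ to be irreducible or normal.

Section \ref{s:prelim} contains the notation and the convexity lemma. In Section \ref{s:cone} we bound the barycenter, and in Section \ref{s:delta} we relate it to the delta invariant. Section \ref{s:results} combines the two and settles the borderline case by a small perturbation of the same inequality.

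The individual tools are not new. That barycenters of Okounkov bodies bound local delta invariants is a form of the Abban--Zhuang estimate, see \cite{AZ22} and \cite[\S11]{Fuj23}. Our direct proof of the version we need uses their idea of a basis compatible with two filtrations, and initial terms as in \cite[\S7]{BJ20}. The closest earlier use of convexity is \cite[\S6]{CFST26}, building on \cite[Lemma 3.2]{AZ23}, where planar barycenters are estimated after cutting down to a surface; see also \cite{Hu26, Mor26}. Simplices inside Okounkov bodies are studied in \cite{KL15}, and extending valuations to the cone is standard in K-stability \cite{Li17}. What we add is the combination of the two observations above.

\section{Preliminaries}\label{s:prelim}

The ground field is $\bC$, and $n\ge1$. We denote by $\be_0,\ldots,\be_n$ the standard basis of $\bR^{n+1}$.

\subsection{Weighted hypersurfaces}\label{ss:wh}

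Throughout, $X=(F=0)\subset\bP=\bP(a_0,\ldots,a_{n+1})$ is a hypersurface of degree $d$, and
\[
R=\bigoplus_{m\ge0}R_m:=\bC[z_0,\ldots,z_{n+1}]/(F),\qquad C:=\Spec R\subset\bA^{n+2}.
\]
We assume that $X$ is \emph{quasi-smooth} ($C\setminus\{0\}$ is smooth), \emph{well-formed} (any $n+1$ weights are coprime and $X\cap\Sing\bP$ has codimension at least $2$ in $X$) and \emph{not a linear cone} ($d\ne a_i$ for all $i$).

We use the following standard facts (\cite{Dol82, IF00}). The ring $R$ is a domain, and $X$ has cyclic quotient singularities, so it is klt and $\bQ$-factorial. The sheaf $\cO_X(1)$ corresponds to an ample Weil divisor class $L$, and
\[
H^0(X,mL)=R_m,\qquad L^n=\frac{d}{a_0\cdots a_{n+1}},\qquad -K_X\sim\iota_XL.
\]
If $n\ge3$, then $L$ generates the class group of $X$ \cite[Proposition 2.3]{PST17}.

Part (ii) of the next lemma is taken from \cite[\S2.1]{ST24}, and we include the argument.

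\begin{lemma}\label{l:monic}
\begin{enumerate}
\item[(i)] We have $d>a_i$ for all $i$.
\item[(ii)] If $a_r\mid d$, then $F$ contains the monomial $z_r^{d/a_r}$ after a graded change of coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_i\in\bA^{n+2}$ be the $i$-th unit vector.

(i) The polynomial $F$ has no linear term. If $a_i>d$, then $F$ does not involve $z_i$, so $P_i$ is a singular point of $C$. This is excluded.

(ii) We have to arrange $F(P_r)\ne0$. If $F(P_r)=0$, then $\partial_jF(P_r)\ne0$ for some $j$. So $F$ contains a monomial $z_jz_r^c$, necessarily with $j\ne r$, and $a_r$ divides $a_j=d-ca_r$. The substitution $z_j\mapsto z_j+tz_r^{a_j/a_r}$ changes the value at $P_r$ to $F(P_r+tP_j)$, which is a non-constant polynomial in $t$.
\end{proof}

\subsection{A convexity observation}

The inequality below is known in convex geometry. It amounts to bounding the volume of the cone from the barycenter over a facet (\cite{FHK22, EF24}). As in \cite{FHK22}, we prove it by Gr\"unbaum's comparison with a pyramid \cite{Gru60}.

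\begin{lemma}\label{l:convex}
Let $\Omega\subset\bR_{\ge0}^{n+1}$ be a compact convex set containing the simplex $\Delta=\conv(0,\ell_0\be_0,\ldots,\ell_n\be_n)$, where all $\ell_j>0$. Put $\lambda:=\vol\Omega/\vol\Delta$. Then the barycenter $b$ of $\Omega$ satisfies
\[
b_j\le\frac{\lambda\ell_j}{n+2}\qquad(j=0,\ldots,n).
\]
If equality holds for two different indices, then $\lambda=1$.
\end{lemma}

\begin{proof}
Fix $j$, and call the $j$-th coordinate the height. Let $B$ be the facet of $\Delta$ at height $0$ and let $\Sigma:=\conv(B,\lambda\ell_j\be_j)$. This simplex has the same volume as $\Omega$, and its barycenter has height $\lambda\ell_j/(n+2)$. Let $T$ be the maximal height on $\Omega$. Then $\Omega$ contains a pyramid of height $T$ over $B$. Comparing volumes gives $T\le\lambda\ell_j$, and in case of equality $\Omega$ is that pyramid.

Let $f(t)$ and $g(t)$ be the $n$-dimensional volumes of the slices of $\Omega$ and $\Sigma$ at height $t$. On $[0,T]$ the function $g^{1/n}$ is affine, and $f^{1/n}$ is concave by the Brunn--Minkowski inequality. Moreover $f(0)\ge g(0)$, and $f=0$ beyond $T$. So there is $t_0\in[0,T]$ such that $f\ge g$ on $[0,t_0)$ and $f\le g$ on $(t_0,\infty)$. Since $\int f=\int g$, we get
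\[
\Bigl(b_j-\frac{\lambda\ell_j}{n+2}\Bigr)\vol\Omega=\int_0^\infty(t-t_0)\bigl(f(t)-g(t)\bigr)\,dt\le0.
\]

The integrand is negative for $T<t<\lambda\ell_j$. Thus equality forces $T=\lambda\ell_j$, so that $\Omega$ is a simplex with facet $B$. If this happens for two indices, then all $n+2$ vertices of $\Delta$ are vertices of the simplex $\Omega$, and $\Omega=\Delta$.
\end{proof}

\section{Linear systems on the affine cone}\label{s:cone}

Put $V_m:=R_0\oplus\cdots\oplus R_m$ and $N_m:=\dim V_m$. The generating series of $N_m$ is $(1-t^d)/\bigl((1-t)\prod_i(1-t^{a_i})\bigr)$. As the weights are coprime, its only pole of maximal order is $t=1$, and so
\begin{equation}\label{eq:Nm}
N_m\sim\frac{L^n}{(n+1)!}\,m^{n+1}.
\end{equation}

Let $q\in C\setminus\{0\}$ and let $u_0,\ldots,u_n\in R$ be local coordinates at $q$, that is, a regular system of parameters. For $0\ne g\in R$, let
\[
\nu(g)=(\nu_0(g),\ldots,\nu_n(g))\in\bN^{n+1}
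\]
be the lexicographically smallest exponent in the Taylor series of $g$ in $u_0,\ldots,u_n$. We have $\nu(gh)=\nu(g)+\nu(h)$. By Gaussian elimination, $\nu$ takes exactly $\dim W$ values on the non-zero elements of a finite-dimensional subspace $W\subset R$. In particular, $\Gamma_m:=\nu(V_m\setminus\{0\})$ has $N_m$ elements.

The \emph{Okounkov body} $\Omega\subset\bR^{n+1}_{\ge0}$ is the closed convex hull of $\bigcup_{m\ge1}\frac1m\Gamma_m$ (\cite{LM09, KK12}). The semigroup $\bigcup_m\{m\}\times\Gamma_m$ generates the group $\bZ^{n+2}$, because it contains $(1,0)$ and, for large $m$, all $(m,\be_j)$. For a graded semigroup with this property and with $|\Gamma_m|=O(m^{n+1})$, the set $\Omega$ is compact and $|\Gamma_m|/m^{n+1}\to\vol\Omega$ \cite[Corollary 1.16 and Theorem 1.18]{KK12}. It follows that $\Gamma_m$ consists of all but $o(m^{n+1})$ of the lattice points of $m\Omega$. By \eqref{eq:Nm} and Riemann sums, the volume and the barycenter $b$ of $\Omega$ are therefore
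\begin{equation}\label{eq:body}
\vol\Omega=\frac{d}{(n+1)!\,a_0\cdots a_{n+1}},\qquad
b=\lim_{m\to\infty}\frac1{mN_m}\sum_{\gamma\in\Gamma_m}\gamma.
\end{equation}

\begin{proposition}\label{p:barycenter}
Suppose that $F$ contains the monomial $z_r^k$, where $k=d/a_r$, and put $a:=\min_{i\ne r}a_i$. Then at every $q\in C\setminus\{0\}$ there are local coordinates $u_0,\ldots,u_n\in R$ such that
\[
b_j\le\frac{k}{(n+2)a}\qquad(j=0,\ldots,n),
\]
with equality for at most one $j$.
\end{proposition}

\begin{proof}
Number the variables so that $r=n+1$, and put $x_i:=z_i-z_i(q)\in V_{a_i}$. Omitting from $x_0,\ldots,x_{n+1}$ one function $x_i$ with $\partial_iF(q)\ne0$ leaves local coordinates at $q$. After permuting $z_0,\ldots,z_n$, the omitted function is $x_n$ or $x_{n+1}$. So we have local coordinates with $u_i=x_i$ for $i<n$.

Since $F$ contains $z_{n+1}^k$, the subset $(x_0=\cdots=x_n=0)$ of $C$ is finite. Hence $x_n$ vanishes at $q$ to some finite order $e\ge1$ along the smooth curve germ $(u_0=\cdots=u_{n-1}=0)$. Thus
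\[
\nu(1)=0,\qquad\nu(x_i)=\be_i\quad(i<n),\qquad\nu(x_n)=e\,\be_n,
\]
and $\Omega$ contains the simplex
\[
\Delta=\conv\Bigl(0,\frac{\be_0}{a_0},\ldots,\frac{\be_{n-1}}{a_{n-1}},\frac{e\,\be_n}{a_n}\Bigr).
\]
By \eqref{eq:body} we have $\vol\Omega/\vol\Delta=k/e$, so Lemma \ref{l:convex} gives
\[
(n+2)b_j\le\frac{k}{ea_j}\le\frac ka\quad(j<n),\qquad
(n+2)b_n\le\frac ke\cdot\frac e{a_n}\le\frac ka.
\]

Suppose that $(n+2)b_j=k/a$ for two indices. One of them is less than $n$, so $e=1$. The last part of Lemma \ref{l:convex} then gives $k=1$, which is impossible because $X$ is not a linear cone.
\end{proof}

\section{Delta invariants and initial terms}\label{s:delta}

For a prime divisor $E$ on a normal birational model $\pi\colon X'\to X$, let $A_X(E)$ be its log discrepancy. Following \cite{BJ20}, we have
\[
S(L;E)=\frac1{L^n}\int_0^\infty\vol(\pi^*L-tE)\,dt,\qquad
\delta(L)=\inf_E\frac{A_X(E)}{S(L;E)}.
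\]
We use the valuative criterion of \cite{Fuj19, Li17}: \emph{a klt Fano variety is K-stable if $A_X(E)>S(-K_X;E)$ for every prime divisor $E$ over it.}

Fix $E$ for the rest of this section. For $0\ne s\in R_m$ put $w(s):=\ord_E(\dv s)\in\bQ_{\ge0}$, where $\dv s\in|mL|$. For an arbitrary $0\ne g\in R$, let $w(g)$ be the minimum of $w$ on the non-zero homogeneous components of $g$.

Let $\sigma_m$ be the maximum of $\sum_iw(s_i)$ over all bases $(s_i)$ of $R_m$. The description of $S$ by basis type divisors \cite[\S3]{BJ20} states that
\begin{equation}\label{eq:sigma}
\sigma_m\sim S(L;E)\,\frac{L^n}{n!}\,m^{n+1}
\end{equation}
as $m\to\infty$ through the multiples of the Cartier index $\ell$ of $L$. This extends to all $m$. Indeed, the weights are coprime, so every class modulo $\ell$ contains the degree of a monomial. Multiplying by finitely many fixed monomials gives injections $R_{m'}\to R_m\to R_{m''}$, with $m',m''\in\ell\bZ$ and $m''-m'$ bounded. They do not decrease $w$, so $\sigma_{m'}\le\sigma_m\le\sigma_{m''}$.

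The next lemma is well known.

\begin{lemma}\label{l:lc}
Let $q\in Y$ be a smooth germ with local coordinates $u_0,\ldots,u_n$, and define $\nu$ on $\cO_{Y,q}\setminus\{0\}$ as in Section \ref{s:cone}. If $c\in\bQ_{>0}$ and $c\,\nu_j(g)\le1$ for all $j$, then $(Y,c\dv g)$ is lc at $q$.
\end{lemma}

\begin{proof}
We use induction on the dimension, the case of a curve being clear. Write $g=u_0^{\nu_0(g)}g'$ and $H=(u_0=0)$. The smallest exponent of $g'|_H$ is $(\nu_1(g),\ldots,\nu_n(g))$, so $(H,c\dv g'|_H)$ is lc at $q$. By inversion of adjunction \cite[Theorem 5.50]{KM98}, so is $(Y,H+c\dv g')$. Finally, $c\dv g\le H+c\dv g'$.
\end{proof}

\begin{lemma}\label{l:lift}
The function $w$ is a valuation on $R$. There is a point $q\in C\setminus\{0\}$ such that, for any local coordinates at $q$,
\[
w(g)\le A_X(E)\max_j\nu_j(g)\qquad\text{for all }0\ne g\in R.
\]
\end{lemma}

\begin{proof}
Choose $i$ such that $X_i:=X\cap(z_i\ne0)$ meets the center of $E$. Then $X_i$ is the quotient of $C\cap(z_i=1)$ by the $a_i$-th roots of unity. Let $U$ be a connected component of $C\cap(z_i=1)$. The finite surjection $U\to X_i$ is \'etale away from $\Sing\bP$, hence in codimension one. It pulls $\dv s$ back to $\dv(s|_U)$ for $s\in R_m$. Let $E'$ be a prime divisor over $U$ lying above $E$, with ramification index $\kappa$. Then $\ord_{E'}(s|_U)=\kappa w(s)$, and the ramification formula gives $A_U(E')=\kappa A_X(E)$ (see \cite[proof of Proposition 5.20]{KM98}).

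The action map $\phi\colon\bC^*\times U\to C$ is \'etale, since it amounts to extracting an $a_i$-th root $t$ of $z_i$ on $(z_i\ne0)$. If $g=\sum g_m$ with $g_m\in R_m$, then $\phi^*g=\sum t^m\,g_m|_U$. So the divisor $G:=\bC^*\times E'$ over $\bC^*\times U$ satisfies
\[
\ord_G(\phi^*g)=\kappa\,w(g),\qquad A_{\bC^*\times U}(G)=\kappa A_X(E).
\]
In particular $w$ is a valuation.

Let $q\in U\subset C$ be a closed point of the center of $E'$. If $c\in\bQ_{>0}$ and $c\max_j\nu_j(g)\le1$, then $(C,c\dv g)$ is lc at $q$ by Lemma \ref{l:lc}. Its pull-back by $\phi$ is then lc at the point $(1,q)$ of the center of $G$. Hence $c\,w(g)\le A_X(E)$ for all such $c$, which is the assertion.
\end{proof}

\begin{proposition}\label{p:S}
Let $q$ be as in Lemma \ref{l:lift}. Take any local coordinates $u_0,\ldots,u_n\in R$ at $q$, and let $b$ be the barycenter of the Okounkov body. Then, for all $0\ne h\in R$ and $\varepsilon\ge0$,
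\[
\frac{n+1}{n+2}\,S(L;E)+\varepsilon\,w(h)\le A_X(E)\max_j\bigl(b_j+\varepsilon\,\nu_j(h)\bigr).
\]
\end{proposition}

\begin{proof}
Joining bases of $R_0,\ldots,R_m$ gives a basis $s_1,\ldots,s_{N_m}$ of $V_m$ with $\sum_iw(s_i)=\sigma_0+\cdots+\sigma_m$. Order it so that $w(s_1)\ge w(s_2)\ge\cdots$. For each $i$, there is an element $s_i'\in\langle s_1,\ldots,s_i\rangle$ such that $\nu(s_i')$ is not a value of $\nu$ on $\langle s_1,\ldots,s_{i-1}\rangle$. Then $w(s_i')\ge w(s_i)$, and the $\nu(s_i')$ run exactly once through $\Gamma_m$. So $g_m:=\prod_is_i'$ satisfies
\[
w(g_m)\ge\sigma_0+\cdots+\sigma_m,\qquad\nu(g_m)=\sum_{\gamma\in\Gamma_m}\gamma.
\]
By \eqref{eq:Nm}, \eqref{eq:body} and \eqref{eq:sigma},
\[
\frac{\sigma_0+\cdots+\sigma_m}{mN_m}\longrightarrow\frac{n+1}{n+2}\,S(L;E),\qquad
\frac{\nu(g_m)}{mN_m}\longrightarrow b.
\]
Now apply Lemma \ref{l:lift} to $g_m\,h^{\lfloor\varepsilon mN_m\rfloor}$, divide by $mN_m$ and let $m\to\infty$.
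\end{proof}

\section{Main results}\label{s:results}

\begin{theorem}\label{thm:main}
Let $X$ be as in Subsection \ref{ss:wh}. Let $a_r$ be a weight dividing $d$ and put $a:=\min_{i\ne r}a_i$. Then
\[
\delta(\cO_X(1))\ge\frac{(n+1)\,a\,a_r}{d}.
\]
If $X$ is Fano and $\iota_X\le(n+1)aa_r/d$, then $\delta(-K_X)\ge1$, and $X$ is K-stable provided that $n\ge3$.
\end{theorem}

\begin{proof}
Put $k:=d/a_r$. By Lemma \ref{l:monic}(ii) we may suppose that $F$ contains $z_r^k$. Let $E$ be a prime divisor over $X$. Choose $q$ by Lemma \ref{l:lift}, and then $u_0,\ldots,u_n$ by Proposition \ref{p:barycenter}. Proposition \ref{p:S} with $\varepsilon=0$ gives
\begin{equation}\label{eq:main}
(n+1)\,S(L;E)\le\frac ka\,A_X(E).
\end{equation}
This is the bound on $\delta(\cO_X(1))$. In the Fano case $S(-K_X;E)=\iota_XS(L;E)$, so $\iota_X\le(n+1)a/k$ implies $\delta(-K_X)\ge1$. By the valuative criterion, it remains to show that \eqref{eq:main} is strict when $n\ge3$.

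\smallskip
\noindent\textbf{Case 1.} The center of $E$ has codimension at least $2$.

Let $\mathfrak p\subset R$ be the homogeneous prime ideal of the center, so that $\dim R/\mathfrak p\le n-1$. By Proposition \ref{p:barycenter}, there is an index $j_0$ such that $b_j<\frac{k}{(n+2)a}$ for all $j\ne j_0$. The $n$ functions $u_j$ with $j\ne j_0$ are algebraically dependent modulo $\mathfrak p$, so some non-zero polynomial $h$ in them lies in $\mathfrak p$. This polynomial is its own Taylor series at $q$, hence $h\ne0$ in $R$ and $\nu_{j_0}(h)=0$. All homogeneous components of $h$ lie in $\mathfrak p$, hence $w(h)>0$. For small $\varepsilon>0$ we have $b_j+\varepsilon\nu_j(h)\le\frac{k}{(n+2)a}$ for every $j$, and Proposition \ref{p:S} gives
\[
(n+1)\,S(L;E)+(n+2)\,\varepsilon\,w(h)\le\frac ka\,A_X(E).
\]
So \eqref{eq:main} is strict.

\smallskip
\noindent\textbf{Case 2.} $E$ is a prime divisor on $X$.

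Here $A_X(E)=1$. As $n\ge3$, we have $E\sim mL$ for a positive integer $m$, and $R_m\ne0$ forces $m\ge\min\{a,a_r\}$. By Lemma \ref{l:monic}(i) we have $d>\max\{a,a_r\}$, so $md>aa_r$. Therefore
\[
(n+1)\,S(L;E)=(n+1)\int_0^{1/m}(1-mt)^n\,dt=\frac1m<\frac{d}{aa_r}=\frac ka.\qedhere
\]
\end{proof}

\begin{remark}\label{r:nodiv}
The hypothesis $a_r\mid d$ served only to make the order $e$ in Proposition \ref{p:barycenter} finite. Without it, choose $r$ after $q$, so that $\partial_rF(q)\ne0$, and omit $x_r$. Then $e=1$, and the proofs go through with the rational number $k=d/a_r>1$. If $a_0\le a_1$ are the two smallest weights, then $aa_r\ge a_0a_1$ for every $r$. Hence every $X$ as in Subsection \ref{ss:wh} satisfies
\[
\delta(\cO_X(1))\ge\frac{(n+1)a_0a_1}{d},
\]
and $X$ is K-stable if it is Fano, $n\ge3$ and $\iota_Xd\le(n+1)a_0a_1$. In index $1$, this relaxes the condition $d<\frac{n+1}{n}a_0a_1$ of Johnson and Koll\'ar \cite{JK01} by a factor of $n$.
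\end{remark}

\end{document}
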